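\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{deflem}[theorem]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{sumprob}{Polynomial Summability Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}

\title{Counter machines and polynomial summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

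\begin{document}
\maketitle

\begin{abstract}
For $\sigma$ an automorphism of a polynomial ring over $\Q$, we study the problem of recognizing the polynomials that can be written as $\sigma(g)-g$ with $g$ a polynomial. We prove that this problem is undecidable, already for one fixed triangular automorphism in $13$ variables. Equivalently, there is a fixed locally nilpotent derivation in $13$ variables whose image is not a recursive set. Hence van den Essen's image membership algorithm, which assumes a finitely generated kernel, has no extension to all locally nilpotent derivations. The proof simulates two-counter machines by linear equations over two copies of the Daigle--Freudenburg counterexample to Hilbert's fourteenth problem. As applications, we show that the degree of $g$ obeys no computable bound, that the problem stays undecidable when all orbits of $\sigma$ are arithmetic progressions, and that conjugacy of triangular automorphisms is undecidable in $14$ variables.
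\end{abstract}

\tableofcontents

\section{Introduction}

Let $\sigma$ be an automorphism of the polynomial ring $B=\Q[X_1,\dots,X_N]$. The sum $\sum_{k=0}^{n-1}\sigma^k(h)$ collapses to $\sigma^n(g)-g$ as soon as $h=\sigma(g)-g$. This paper is about the resulting algorithmic question.

\begin{sumprob}
On input $h\in B$, determine whether the equation $\sigma(g)-g=h$ has a solution $g$ in $B$.
\end{sumprob}

\noindent We call $h$ \emph{summable} when it does.

If $\sigma$ is linear, then it preserves the spaces of homogeneous polynomials, and the problem is one of finite-dimensional linear algebra. The next class to consider is that of the \emph{triangular} automorphisms, for which $\sigma(X_i)-X_i\in\Q[X_1,\dots,X_{i-1}]$ for all $i$. These are the exponentials $\sigma=\exp(D)$ of the \emph{triangular derivations}, for which $D(X_i)\in\Q[X_1,\dots,X_{i-1}]$. Such a $D$ is locally nilpotent, and
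\begin{equation}\label{eq:exp}
\sigma-1=D\circ T=T\circ D,\qquad\text{where}\qquad T=\sum_{k\geq 0}\frac{D^k}{(k+1)!}.
\end{equation}
The operator $T$ is bijective, because $T-1$ is locally nilpotent. So $\sigma-1$ and $D$ have the same image, and also the same kernel, whose elements we call \emph{constants}. For these $\sigma$, summability is therefore the \emph{image membership problem} for $D$.

At first sight there is little to decide. If $D\neq 0$, pick $r\in B$ such that $a=D(r)$ is a non-zero constant. Then $D$ acts on $B[1/a]$ as the partial derivative with respect to $r/a$, so every $h\in B$ has an antiderivative in $B[1/a]$. The whole question is whether the constant of integration can be chosen so as to clear the denominator. When the ring of constants is finitely generated, this is settled by van den Essen's kernel algorithm \cite{vdE1993} and the image membership algorithm built on it (see \cite[\S1.4]{vdE2000} and \cite[Ch.~8]{Freudenburg}). By a theorem of Zariski \cite{Zariski}, this covers $N\leq 3$. But the ring of constants need not be finitely generated, as was shown by Roberts \cite{Roberts} for $N=7$ and by Daigle and Freudenburg \cite{DF} for $N=5$. To our knowledge, it has remained open whether image membership is decidable without that hypothesis.

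Two other lines of earlier work bear on the question. On one side, summability is decidable for rational functions \cite{Abramov}, in Karr's $\Pi\Sigma$-fields \cite{Karr}, and in large classes of difference rings \cite{Schneider,GOS}. In these theories the constants form a field, so the difficulty above does not arise. On the other side, Hilbert's tenth problem makes it undecidable whether a general linear partial differential or difference equation has polynomial or power series solutions \cite{DL,AP}. Those constructions use operators of high order in several independent derivations or shifts, and do not apply to the single equation $D(g)=h$.

Our main result is that this single equation can already simulate an arbitrary computation.

\begin{theorem}\label{thm:main}
Let $\Sigma\subseteq\N$ be recursively enumerable. There exist a triangular derivation $D$ of $B=\Q[X_1,\dots,X_{13}]$ and a computable sequence $(h_m)_{m\in\N}$ in $B$ such that, for $\sigma=\exp(D)$,
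\[
m\in\Sigma\quad\Longleftrightarrow\quad h_m\in D(B)\quad\Longleftrightarrow\quad h_m\ \text{is summable}.
\]
Hence for every $N\geq 13$ there is a fixed triangular automorphism in $N$ variables whose summability problem is undecidable, and a fixed triangular derivation whose image membership problem is undecidable.
\end{theorem}

The equation is $\Q$-linear in $g$, so nothing changes if $g$ is allowed complex coefficients. We do not determine the least $N$ for which undecidability occurs. We also make no claim about summability in difference fields: the requirement that $g$ be a polynomial is essential here.

The proof has three steps. In Section~\ref{sec:machine} we express the halting of a two-counter machine by linear equations whose unknowns are polynomials in $w_1$ and $w_2$, some of which may depend on only one variable. Encodings of this kind are a standard source of undecidability in algebra (see \cite{KS}, and \cite{Umirbaev} for differential algebra). The obstacle to using one here is that a single derivation imposes the same differential conditions on all the unknowns.

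Section~\ref{sec:invariant} overcomes this obstacle. The Daigle--Freudenburg ring is graded, and after a suitable specialization its elements of degree $1$ carry an arbitrary polynomial in $w$, while its elements of degree $0$ carry only a scalar. This contrast is the reason, going back to \cite{Roberts}, why the ring is not finitely generated. We use it to let the degree of an unknown dictate the variables on which it may depend. The outcome is a finitely generated ideal with undecidable membership in a ring of invariants in $10$ variables (Theorem~\ref{thm:ideal}). In Section~\ref{sec:difference} three more variables turn membership in this ideal into summability, however many generators the ideal has. Each of these sections ends with some small examples.

In Section~\ref{sec:applications} we deduce the absence of computable degree bounds (Corollary~\ref{cor:bounds}), a version of Theorem~\ref{thm:main} in which all orbits are arithmetic progressions (Theorem~\ref{thm:quasi}), and the undecidability of conjugacy (Theorem~\ref{thm:conj}).

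\section{Machine setting}\label{sec:machine}

\subsection{Reminders and notation}

A \emph{two-counter machine} has states $0,1,\dots,r$, of which $0$ is the halting state. Each state $\ell\geq 1$ carries one instruction, which refers to a counter $j\in\{1,2\}$ and has one of two forms:
\begin{itemize}
\item[(I)] increase counter $j$ by one and go to state $\ell'$;
\item[(T)] if counter $j$ is positive, decrease it by one and go to state $\ell'$; otherwise go to state $\ell''$.
\end{itemize}
A \emph{configuration} $\kappa=(\ell;n_1,n_2)$ consists of a state and the values $n_1,n_2\in\N=\{0,1,\dots\}$ of the counters. If $\ell\neq 0$, then $\kappa$ has a unique successor $\kappa^+$. We need the following classical result \cite[Ch.~14]{Minsky}.

\begin{theorem}[Minsky]\label{thm:minsky}
For every recursively enumerable $\Sigma\subseteq\N$ there is a two-counter machine that halts from the configuration $(1;2^m,0)$ if and only if $m\in\Sigma$.
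\end{theorem}

Write $\cP=\Q[w_1,w_2]$. A \emph{type} is a pair $\iota=(\iota_1,\iota_2)\in\{0,1\}^2$, and $\cP_\iota\subseteq\cP$ is the ring of polynomials in those $w_j$ for which $\iota_j=1$. Given a machine, let $\be_1,\dots,\be_r$ be the standard basis of $\cP^r$, let $\be_0=0$, and put
\[
[\kappa]:=w_1^{n_1}w_2^{n_2}\be_\ell\qquad\text{for}\quad\kappa=(\ell;n_1,n_2).
\]
To an instruction (I) at state $\ell$ we attach the vector $\be_\ell-w_j\be_{\ell'}$, with type $(1,1)$. To an instruction (T) we attach the vector $w_j\be_\ell-\be_{\ell'}$, with type $(1,1)$, and also the vector $\be_\ell-\be_{\ell''}$, with the type whose only zero entry is the $j$-th. We list all these vectors as $\bv_k$ and their types as $\iota(k)$.

\begin{lemma}\label{lem:halting}
The machine halts from $\kappa$ if and only if $[\kappa]\in\sum_k\cP_{\iota(k)}\bv_k$.
\end{lemma}

\begin{proof}
The products of the $\bv_k$ with the monomials of $\cP_{\iota(k)}$ are exactly the differences $[\kappa']-[\kappa'^+]$, where $\kappa'$ runs over the configurations with non-zero state. If the machine halts from $\kappa$, then the sum of these differences along its run is $[\kappa]$. Conversely, let $\chi:\cP^r\to\Q$ be the $\Q$-linear map with $\chi([\kappa'])=1$ if the run from $\kappa'$ is infinite, and $\chi([\kappa'])=0$ otherwise. It kills every difference $[\kappa']-[\kappa'^+]$. So if $[\kappa]$ lies in their span, the run from $\kappa$ is finite.
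\end{proof}

\subsection{Jet systems and halting}

In the next section a polynomial will only be accessible together with its first derivatives, so we recast Lemma~\ref{lem:halting} in that form. Consider the operators
\[
J_j:=1-\zeta_j\frac{\partial}{\partial w_j}\quad(j=1,2)\qquad\text{and}\qquad J:=J_1J_2
\]
on $\cP[\zeta_1,\zeta_2]$. The $J_j$ commute, and they are bijective because $J_j-1$ is locally nilpotent.

\begin{definition}[Jet systems]\label{def:jet}
A \emph{jet system} is a finite matrix $(c_{ik})$ over $\cP$, with rows $i=1,\dots,I$, together with a type $\iota(k)$ for each column $k$. It \emph{accepts} $f\in\cP$ if there exist $a_k\in\cP_{\iota(k)}$ such that
\begin{equation}\label{eq:jet}
\sum_kc_{1k}J(a_k)=J(f)\qquad\text{and}\qquad\sum_kc_{ik}J(a_k)=0\quad\text{for}\ 2\leq i\leq I.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:mult}
Let $a,b,c\in\cP$ and $j\in\{1,2\}$. Then
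\begin{equation}\label{eq:mult}
J(c)-2w_jJ(b)+w_j^2J(a)=0
\end{equation}
if and only if $b=w_ja$ and $c=w_j^2a$.
\end{lemma}

\begin{proof}
The bijection $J_{3-j}$ commutes with multiplication by $w_j$, so we may replace $J$ with $J_j$ in \eqref{eq:mult}. Writing a prime for $\partial/\partial w_j$ and separating the powers of $\zeta_j$, the equation becomes
\[
c=2w_jb-w_j^2a\qquad\text{and}\qquad c'=2w_jb'-w_j^2a'.
\]
Given the first equality, the second is equivalent to $2b-2w_ja=0$.
\end{proof}

\begin{proposition}\label{prop:jet}
For every recursively enumerable $\Sigma\subseteq\N$ there is a jet system that accepts $w_1^{2^m}$ if and only if $m\in\Sigma$.
\end{proposition}

\begin{proof}
Take a machine as in Theorem~\ref{thm:minsky}, and write $\bv_k=\bv_{k0}+w_1\bv_{k1}+w_2\bv_{k2}$ with $\bv_{k0},\bv_{k1},\bv_{k2}\in\Q^r$. Introduce unknowns $a_k$ of type $\iota(k)$, and unknowns $b_{kj}$ and $\tilde b_{kj}$ of type $(1,1)$ for $j=1,2$. The first $r$ equations of the system are the components of
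\begin{equation}\label{eq:machine}
\sum_k\bigl(J(a_k)\bv_{k0}+J(b_{k1})\bv_{k1}+J(b_{k2})\bv_{k2}\bigr)=J(f)\be_1.
\end{equation}
The others are the equations \eqref{eq:mult} for the triples $(a_k,b_{kj},\tilde b_{kj})$. By Lemma~\ref{lem:mult}, these say exactly that $b_{kj}=w_ja_k$ and $\tilde b_{kj}=w_j^2a_k$. Since $J$ is $\Q$-linear and injective, \eqref{eq:machine} then says that $\sum_ka_k\bv_k=f\be_1$. Now apply Lemma~\ref{lem:halting} to $\kappa=(1;2^m,0)$.
\end{proof}

\subsection{Basic examples}

\begin{example}
Let $r=1$, and let state $1$ decrease counter $1$ until it vanishes and then halt. The vectors are $(w_1-1)\be_1$, of type $(1,1)$, and $\be_1$, of type $(0,1)$. The run from $(1;n,0)$ is recorded by the identity
\[
w_1^n=(1+w_1+\dots+w_1^{n-1})(w_1-1)+1.
\]
\end{example}

\begin{example}
Let $r=2$. State $1$ halts if counter $1$ vanishes, and otherwise decreases it and goes to state $2$. State $2$ increases counter $1$ and returns to state $1$. The vectors are $\pm(w_1\be_1-\be_2)$, of type $(1,1)$, and $\be_1$, of type $(0,1)$. The machine loops from $(1;1,0)$, although $w_1\be_1$ is a multiple of $\be_1$. Thus Lemma~\ref{lem:halting} would be false without the types.
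\end{example}

\section{Invariant setting}\label{sec:invariant}

\subsection{Reminders and notation}

Let $R=\Q[x,s,t,u,w]$. The Daigle--Freudenburg derivation \cite{DF} is
\[
\delta:=x^3\frac{\partial}{\partial s}+s\frac{\partial}{\partial t}+t\frac{\partial}{\partial u}+x^2\frac{\partial}{\partial w}.
\]
Give $x,s,t,u,w$ the degrees $1,1,-1,-3,0$, respectively. Then $\delta$ is homogeneous of degree $2$, so its kernel $K=\bigoplus_{d\in\Z}K_d$ is a graded ring. Direct differentiation shows that $K$ contains
\begin{equation}\label{eq:constants}
\begin{gathered}
x\in K_1,\qquad P:=s^2-2x^3t\in K_2,\qquad Q:=wP-x^2st+3x^5u\in K_2,\\
\Delta:=3s^2t^2-8x^3t^3-6s^3u+18x^3stu-9x^6u^2\in K_0.
\end{gathered}
\end{equation}

We shall use the description of $R$ by symmetric functions that links this example with that of Roberts (see \cite[Ch.~7]{Freudenburg}). Let $E_1,E_2,E_3$ be the elementary symmetric polynomials in $z_1,z_2,z_3$. Setting
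\begin{equation}\label{eq:sym}
s=\frac{xE_1}{3},\qquad t=\frac{E_2}{6x},\qquad u=\frac{E_3}{6x^3}
\end{equation}
identifies $R[1/x]$ with the ring of elements of $\Q[x^{\pm1},z_1,z_2,z_3,w]$ that are symmetric in the $z_i$. The grading becomes the degree in $x$. With $\partial:=\sum_i\partial/\partial z_i$, we have
\[
\delta=x^2\Bigl(\partial+\frac{\partial}{\partial w}\Bigr)\qquad\text{and}\qquad 108\,\Delta=\prod_{i<j}(z_i-z_j)^2.
\]

\begin{lemma}\label{lem:integral}
Let $d\in\Z$, and let $F\in\Q[z_1,z_2,z_3]$ be symmetric and homogeneous of degree $k$. If $F$ has degree at most $(2k+d)/3$ in each $z_i$, then $x^dF\in R$.
\end{lemma}

\begin{proof}
The lexicographic leading monomials $z_1^{a+b+c}z_2^{b+c}z_3^c$ of the products $E_1^aE_2^bE_3^c$ are distinct. Hence $F$ is a linear combination of such products with $a+2b+3c=k$ and $a+b+c\leq(2k+d)/3$. By \eqref{eq:sym}, $x^dE_1^aE_2^bE_3^c$ is a scalar multiple of $x^{d-a+b+3c}s^at^bu^c$, and $d-a+b+3c=d+2k-3(a+b+c)\geq 0$.
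\end{proof}

\subsection{Constants and their jets}

Let $\rho:R\to\Q[\zeta,w]$ be the specialization
\[
(x,s,t,u,w)\longmapsto(1,\zeta,0,0,w).
\]
In terms of \eqref{eq:sym}, it sends $x$ to $1$ and $(z_1,z_2,z_3)$ to $(3\zeta,0,0)$. From \eqref{eq:constants},
\begin{equation}\label{eq:rho}
\rho(P)=\zeta^2,\qquad\rho(Q)=\zeta^2w,\qquad\rho(\Delta)=0.
\end{equation}
The next two statements are versions of the two halves of the proof that $K$ is not finitely generated \cite{Roberts,DF}. We prove them in the form that we need.

\begin{lemma}\label{lem:rigid}
If $g\in K_0$, then $\rho(g)\in\Q$. If $g\in K_1$, then $\rho(g)=a-\zeta a'$ for some $a\in\Q[w]$.
\end{lemma}

\begin{proof}
Modulo the ideal $(t,u)$, an element of $R$ of degree $0$ has the form $a(w)$, and an element of degree $1$ has the form $xa(w)+sb(w)$. Setting $s=t=u=0$ in the equation $\delta(g)=0$ gives $x^2a'=0$ in the first case, and $x^3(b+a')=0$ in the second.
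\end{proof}

\begin{deflem}\label{deflem:beta}
There is a computable $\Q$-linear map $\beta:\Q[w]\to K_1$ such that $\rho(\beta(a))=a-\zeta a'$ for every $a\in\Q[w]$.
\end{deflem}

\begin{proof}
Put $n_k:=\lfloor(2k+1)/3\rfloor$. We first construct symmetric polynomials $\varphi_k\in\Q[z_1,z_2,z_3]$, homogeneous of degree $k$ and of degree at most $n_k$ in each variable, such that $\varphi_0=1$ and $\partial\varphi_k=\varphi_{k-1}$. We use the standard $\mathfrak{sl}_2$ argument for the Lefschetz property (cf.~\cite{Stanley}).

The polynomials of degree at most $n_k$ in one variable form an irreducible $\mathfrak{sl}_2$-module, with the derivative as lowering operator. Its third tensor power $W$ is the space of polynomials of degree at most $n_k$ in each $z_i$. The lowering operator of $W$ is $\partial$, and the forms of degree $k$ in $W$ make up the weight space of weight $2k-3n_k\leq 1$. In a finite-dimensional $\mathfrak{sl}_2$-module, the lowering operator maps the space of weight $\nu$ onto the space of weight $\nu-2$ whenever $\nu\leq 1$. Since $n_{k-1}\leq n_k$, we have $\varphi_{k-1}\in W$. Linear algebra therefore yields a preimage of $\varphi_{k-1}$ of degree $k$ in $W$, and we let $\varphi_k$ be its average over the permutations of the $z_i$.

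Now define
\[
\beta(a):=x\sum_{k\geq 0}(-1)^k\varphi_k\,a^{(k)}(w).
\]
This lies in $R$ by Lemma~\ref{lem:integral} and has degree $1$. Applying $\partial+\partial/\partial w$ makes the sum telescope to zero, so $\beta(a)\in K_1$. Finally, $\rho(\beta(a))$ equals $a$ at $\zeta=0$, and so it equals $a-\zeta a'$ by Lemma~\ref{lem:rigid}.
\end{proof}

\begin{lemma}\label{lem:kernel}
For every $d\in\Z$, the kernel of $\rho$ on $K_d$ is $\Delta K_d$.
\end{lemma}

\begin{proof}
One inclusion follows from \eqref{eq:rho}. Let $g\in K_d$ satisfy $\rho(g)=0$. The polynomial $x^{-d}g\in\Q[z_1,z_2,z_3,w]$ is symmetric in the $z_i$ and is killed by $\partial+\partial/\partial w$. Hence it equals $G(w-z_1,w-z_2,w-z_3)$ for a symmetric polynomial $G$, and $G(w-3\zeta,w,w)=0$. So $G$ vanishes whenever two of its arguments agree, and is divisible by the Vandermonde determinant. The quotient is antisymmetric, hence divisible by that determinant again, with symmetric quotient. Thus $\Delta$ divides $g$ in $R[1/x]$. Since $x\nmid\Delta$, we have $g=\Delta g^*$ with $g^*\in R$ of degree $d$. From $\Delta\,\delta(g^*)=0$ we get $g^*\in K_d$.
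\end{proof}

\subsection{Jet systems and ideal membership}

Let $S:=R\otimes_\Q R$, a polynomial ring in $10$ variables. From now on, a subscript $j\in\{1,2\}$ on $x,s,t,u,w,\zeta,P,Q,\Delta,\delta$ refers to the $j$-th factor. The ring
\[
A:=\ker\delta_1\cap\ker\delta_2=K\otimes_\Q K
\]
is bigraded by $A_{(d_1,d_2)}=K_{d_1}\otimes K_{d_2}$. We keep the names $\rho$ and $\beta$ for
\[
\rho\otimes\rho:S\to\cP[\zeta_1,\zeta_2]\qquad\text{and}\qquad\beta\otimes\beta:\cP\to A_{(1,1)}.
\]
Lemma~\ref{lem:rigid} and Definition-Lemma~\ref{deflem:beta} give
\begin{equation}\label{eq:types}
\rho(\beta(f))=J(f)\quad\text{for}\ f\in\cP,\qquad\text{and}\qquad\rho(A_\iota)=J(\cP_\iota)\quad\text{for every type}\ \iota.
\end{equation}
So types have become bidegrees. Moreover, the kernel of a tensor product of two linear maps is the sum of the two kernels, each tensored with the other source. Thus Lemma~\ref{lem:kernel} gives
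\begin{equation}\label{eq:kernel}
A_{(d_1,d_2)}\cap\ker\rho\subseteq\Delta_1A+\Delta_2A.
\end{equation}

\begin{proposition}\label{prop:ideal}
For every jet system there exist a finitely generated ideal $\fa\subseteq A$ containing $\Delta_1$ and $\Delta_2$, and an element $\mu\in A$, such that the following are equivalent for every $f\in\cP$.
\begin{enumerate}
\item The system accepts $f$.
\item $\mu\beta(f)\in\fa$.
\item $g\mu\beta(f)\in\fa$ for some $g\in A$ with non-zero constant term.
\end{enumerate}
\end{proposition}

\begin{proof}
With notation as in Definition~\ref{def:jet}, let $d$ bound the total degrees of the $c_{ik}$. Put $M:=d+I$, and $\theta_i:=\zeta_1^{2(d+i)}\zeta_2^{2d}$ for $1\leq i\leq I$. Both sides of each equation in \eqref{eq:jet} have degree at most $1$ in $\zeta_1$. Hence \eqref{eq:jet} is equivalent to the single equation
\begin{equation}\label{eq:single}
\sum_k\Bigl(\sum_i\theta_ic_{ik}\Bigr)J(a_k)=\theta_1J(f).
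\end{equation}
Each monomial of $\theta_1$ or of $\theta_ic_{ik}$ has the form $\prod_j\zeta_j^{2\alpha_j}w_j^{\nu_j}$ with $0\leq\nu_j\leq\alpha_j\leq M$. By \eqref{eq:rho}, it is the image under $\rho$ of
\[
\prod_{j=1,2}x_j^{2(M-\alpha_j)}P_j^{\alpha_j-\nu_j}Q_j^{\nu_j}\in A_{(2M,2M)}.
\]
Multiplication by $x_j$ raises the $j$-th degree by one and does not change the image under $\rho$. So we can choose
\begin{align*}
\mu&\in A_{(2M,2M)}&&\text{with}\quad\rho(\mu)=\theta_1,\qquad\text{and}\\
\gamma_k&\in A_{(2M+1,2M+1)-\iota(k)}&&\text{with}\quad\rho(\gamma_k)=\textstyle\sum_i\theta_ic_{ik}.
\end{align*}
Let $\fa$ be the ideal of $A$ generated by $\Delta_1$, $\Delta_2$, and the $\gamma_k$. It is bihomogeneous.

(1) $\Rightarrow$ (2). Let the $a_k\in\cP_{\iota(k)}$ satisfy \eqref{eq:single}. By \eqref{eq:types} there exist $g_k\in A_{\iota(k)}$ with $\rho(g_k)=J(a_k)$. Then $\mu\beta(f)-\sum_k\gamma_kg_k$ lies in $A_{(2M+1,2M+1)}\cap\ker\rho$, and so in $\fa$ by \eqref{eq:kernel}.

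(2) $\Rightarrow$ (3). Take $g=1$.

(3) $\Rightarrow$ (1). Since $\fa$ and $\mu\beta(f)$ are bihomogeneous, we may replace $g$ with its component of bidegree $(0,0)$, and scale it to have constant term $1$. By \eqref{eq:types}, $\rho(g)$ is a scalar. Setting $\zeta_j=w_j=0$ shows that this scalar is $1$, because $1$ is the only monomial in $x_1,x_2$ of bidegree $(0,0)$. Taking components of bidegree $(2M+1,2M+1)$, we can write
\[
g\mu\beta(f)=\sum_k\gamma_kg_k+\Delta_1g'+\Delta_2g''\qquad\text{with}\quad g_k\in A_{\iota(k)}\quad\text{and}\quad g',g''\in A.
\]
By \eqref{eq:types}, $\rho(g_k)=J(a_k)$ for some $a_k\in\cP_{\iota(k)}$. Applying $\rho$ now gives \eqref{eq:single}.
\end{proof}

\begin{theorem}\label{thm:ideal}
Let $\Sigma\subseteq\N$ be recursively enumerable. There exist a non-zero finitely generated ideal $\fa\subseteq A$ and a computable sequence $(b_m)_{m\in\N}$ in $A$ with the following properties.
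\begin{enumerate}
\item If $m\in\Sigma$, then $b_m\in\fa$.
\item If $m\notin\Sigma$, then $gb_m\notin\fa$ for every $g\in A$ with non-zero constant term.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:ideal} to the jet system of Proposition~\ref{prop:jet}, and put $b_m:=\mu\beta(w_1^{2^m})$.
\end{proof}

\subsection{Basic examples}

We return for a moment to a single copy of $R$.

\begin{example}
One can take $\varphi_1=E_1/3$, $\varphi_2=E_2/6$, and $\varphi_3=E_3/6$. This gives
\begin{gather*}
\beta(1)=x,\qquad\beta(w)=xw-s,\qquad\beta(w^2)=xw^2-2sw+2x^2t,\\
\beta(w^3)=xw^3-3sw^2+6x^2tw-6x^4u.
\end{gather*}
Their images under $\rho$ are $w^k-k\zeta w^{k-1}$ for $0\leq k\leq 3$.
\end{example}

\begin{example}
By \eqref{eq:rho}, the relation of Lemma~\ref{lem:mult} for the triple $(1,w,w^2)$ says that $\rho$ kills $P^2\beta(w^2)-2PQ\beta(w)+Q^2\beta(1)$. Expanding, one finds
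\[
P^2\beta(w^2)-2PQ\beta(w)+Q^2\beta(1)=-x^5\Delta,
\]
as Lemma~\ref{lem:kernel} predicts.
\end{example}

\section{Difference setting}\label{sec:difference}

\subsection{Reminders and notation}

Let $\fa\subseteq A$ be any non-zero finitely generated ideal. List a set of generators as $\gamma_0,\dots,\gamma_{n-1}$, with $n\geq 2$, and put $L:=2n+1$. On the polynomial ring $B:=S[p,q,y]$ in $13$ variables, consider the derivation
\begin{equation}\label{eq:D}
D:=p^L\delta_1+q^L\delta_2+\Gamma\frac{\partial}{\partial y},\qquad\text{where}\quad\Gamma:=(x_1x_2)^3\sum_{k=0}^{n-1}\gamma_k\,p^{L-1-k}q^{L-n+k}.
\end{equation}
It is triangular for the ordering
\[
p,\ q,\ x_1,\ x_2,\ s_1,\ s_2,\ t_1,\ t_2,\ u_1,\ u_2,\ w_1,\ w_2,\ y.
\]
It kills $A[p,q]$, and it maps $S[p,q]$ into the ideal $(p^L,q^L)$.

We give $B$ a new grading, called \emph{weight}, in which $S$ has weight $0$, the variables $p$ and $q$ have weight $1$, and $y$ has weight $n$. Then $\Gamma$ has weight $2L-1-n=L+n$, so $D$ is homogeneous of weight $L$. For $b\in A$, we define the constant
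\[
H(b):=(x_1x_2)^3(pq)^{L-1}\,b,
\]
which has weight $2L-2$.

\subsection{Ideal membership and summability}

\begin{proposition}\label{prop:sum}
For $b\in A$, we have $H(b)\in D(B)$ if and only if $b\in\fa$.
\end{proposition}

\begin{proof}
For a form
\begin{equation}\label{eq:form}
G=\sum_{k=0}^{n-1}g_k\,p^kq^{n-1-k}\qquad\text{with}\quad g_k\in S,
\end{equation}
the coefficient of $(pq)^{L-1}$ in $\Gamma G$ is $(x_1x_2)^3\sum_k\gamma_kg_k$. Note also that $(pq)^{L-1}$ is the only monomial of degree $2L-2$ in $p,q$ that lies outside $(p^L,q^L)$.

Suppose first that $H(b)=D(g)$. We may assume that $g$ is homogeneous of weight $L-2=2n-1$. Since $y^2$ has weight $2n$, we have $g=Gy+G_0$, with $G$ as in \eqref{eq:form} and $G_0\in S[p,q]$. Comparing coefficients of the powers of $y$ gives
\[
p^L\delta_1(G)+q^L\delta_2(G)=0\qquad\text{and}\qquad\Gamma G+D(G_0)=H(b).
\]
Every term of $p^L\delta_1(G)$ has degree at least $L$ in $p$, and every term of $q^L\delta_2(G)$ has degree at most $n-1$ in $p$. Hence $\delta_1(G)=\delta_2(G)=0$, that is, every $g_k\in A$. Since $D(G_0)\in(p^L,q^L)$, the coefficient of $(pq)^{L-1}$ in the second equation gives $b=\sum_k\gamma_kg_k\in\fa$.

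Conversely, suppose that $b=\sum_k\gamma_kg_k$ with $g_k\in A$, and define $G$ by \eqref{eq:form}. Then
\[
\Gamma G-H(b)=(x_1x_2)^3\bigl(p^LG_1+q^LG_2\bigr)\qquad\text{for some}\quad G_1,G_2\in A[p,q].
\]
Since $D(s_1)=p^Lx_1^3$ and $D(s_2)=q^Lx_2^3$, we obtain
\[
H(b)=D\bigl(Gy-x_2^3s_1G_1-x_1^3s_2G_2\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\fa$ and $(b_m)$ from Theorem~\ref{thm:ideal}, define $D$ by \eqref{eq:D}, and put $h_m:=H(b_m)$. The first equivalence follows from Theorem~\ref{thm:ideal} and Proposition~\ref{prop:sum}, and the second from \eqref{eq:exp}. For the last assertion, choose $\Sigma$ non-recursive. If $N>13$, adjoin $N-13$ variables killed by $D$. This does not change which $h_m$ are summable, since the new variables can be set to zero in any solution.
\end{proof}

\begin{remark}
For any $\sigma$, the summable polynomials form a recursively enumerable set, since one can list the $\sigma(g)-g$. Taking $\Sigma$ to be a complete recursively enumerable set shows that the summability problem is as hard as this allows.
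\end{remark}

\subsection{A basic example}

\begin{example}
Let $\gamma_0=x_1$ and $\gamma_1=x_2$. Then $L=5$ and $\Gamma=(x_1x_2)^3(x_1p^4q^3+x_2p^3q^4)$. For $b=x_1$, the proof of Proposition~\ref{prop:sum} gives $G=q$ and
\[
H(x_1)=D\bigl(qy-x_1^3x_2s_2p^3\bigr).
\]
On the other hand, $H(1)$ is not summable, since every element of $\fa$ vanishes at the origin. It does have the rational antiderivative $x_2^3q^4s_1/p$.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Reminders and notation}

We fix a recursively enumerable set $\Sigma$ that is not recursive. We keep the corresponding $\fa$, $b_m$, $B$, $D$, $\sigma$, and $h_m$ from the proof of Theorem~\ref{thm:main}.

\subsection{Degree bounds}

Many summation and integration algorithms first bound the degree of the solution and then solve a linear system. The summable polynomials of total degree at most $d$ form a finite-dimensional space. So there is a least integer $\Phi(d)\geq 0$ such that each of them equals $\sigma(g)-g$ for some $g$ of total degree at most $\Phi(d)$.

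\begin{corollary}\label{cor:bounds}
No computable function bounds $\Phi$ from above. The same holds for the analogous function attached to the equation $D(g)=h$.
\end{corollary}

\begin{proof}
A computable bound would reduce the question whether $m\in\Sigma$ to a finite linear system over $\Q$ computable from $m$.
\end{proof}

\subsection{Summation along arithmetic progressions}

An automorphism $\tilde\sigma$ of a polynomial ring is a \emph{quasi-translation} if it fixes each difference $a_i:=\tilde\sigma(X_i)-X_i$. In that case $\tilde\sigma^k(X_i)=X_i+ka_i$ for all $k\in\Z$, so every orbit in affine space is an arithmetic progression.

\begin{theorem}\label{thm:quasi}
There is a triangular quasi-translation in $17$ variables whose summability problem is undecidable.
\end{theorem}

\begin{proof}
We replace $R$ with the ring $\tilde R=\Q[\xi_1,\xi_2,\xi_3,\eta_1,\eta_2,\eta_3,w]$ and $\delta$ with the derivation of Roberts's example \cite{Roberts},
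\[
\tilde\delta=\sum_{i=1}^3\xi_i^3\frac{\partial}{\partial\eta_i}+(\xi_1\xi_2\xi_3)^2\frac{\partial}{\partial w}.
\]
Put $x=\xi_1\xi_2\xi_3$ and $z_i=x^2\eta_i/\xi_i^3$. Then $\tilde R[1/x]=\Q[\xi_1^{\pm1},\xi_2^{\pm1},\xi_3^{\pm1},z_1,z_2,z_3,w]$, and in these coordinates $\tilde\delta=x^2(\partial+\partial/\partial w)$. The formulas \eqref{eq:sym} become
\[
s=\tfrac13\sum\eta_1\xi_2^3\xi_3^3,\qquad t=\tfrac16\sum\eta_1\eta_2\xi_3^3,\qquad u=\tfrac16\eta_1\eta_2\eta_3,
\]
with sums over the cyclic permutations of the indices. So $R\subseteq\tilde R$, and $\tilde\delta$ extends $\delta$.

Let $\pi:\tilde R[1/x]\to R[1/x]$ be the map that, in these coordinates, deletes every monomial whose $\xi$-part is not a power of $x$ and then averages over the permutations of the $z_i$. It is $R$-linear, it is the identity on $R$, and $\pi\tilde\delta=\delta\pi$. A monomial of $\tilde R$ has the form
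\[
\xi^\nu\eta^\alpha w^k=z^\alpha w^k\prod_i\xi_i^{\nu_i+3\alpha_i-2|\alpha|}\qquad\text{with}\quad\nu,\alpha\in\N^3.
\]
If it is not deleted, then the three exponents $\nu_i+3\alpha_i-2|\alpha|$ have a common value $d$, and so each $\alpha_i\leq(2|\alpha|+d)/3$. Lemma~\ref{lem:integral} therefore gives $\pi(\tilde R)=R$.

Formula \eqref{eq:D}, with $\tilde\delta_j$ in place of $\delta_j$, extends $D$ to a triangular derivation $\tilde D$ of the ring $\tilde B:=(\tilde R\otimes\tilde R)[p,q,y]$ in $17$ variables. The map $\pi\otimes\pi$ induces a $B$-linear retraction $\tilde B\to B$ that intertwines $\tilde D$ with $D$. Hence $h_m\in\tilde D(\tilde B)$ if and only if $h_m\in D(B)$. Finally, $\tilde D$ sends each variable to $0$, to a monomial in $p$, $q$ and the $\xi$-variables, or to $\Gamma$. All of these are constants, so $\exp(\tilde D)$ is a quasi-translation.
\end{proof}

\subsection{Conjugacy of triangular automorphisms}

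On the ring $B[v]$ in $14$ variables, let $\sigma_*$ and $\sigma_m$ be the extensions of $\sigma$ given by
\[
\sigma_*(v)=v\qquad\text{and}\qquad\sigma_m(v)=v+h_m.
\]

\begin{theorem}\label{thm:conj}
If $m\in\Sigma$, then $\sigma_m$ and $\sigma_*$ are conjugate by a triangular automorphism over $\Q$. If $m\notin\Sigma$, then they are not conjugate by any polynomial automorphism over $\C$. In particular, it is undecidable whether a triangular automorphism in $14$ variables is conjugate to the fixed automorphism $\sigma_*$.
\end{theorem}

\begin{proof}
If $h_m=\sigma(g)-g$, then $\sigma_m$ fixes $v-g$, and the substitution $v\mapsto v-g$ is the required conjugation.

Suppose now that $m\notin\Sigma$. The seven polynomials
\[
p,\quad q,\quad v,\quad x_1,\quad x_2,\quad x_1w_1-s_1,\quad x_2w_2-s_2
\]
are fixed by $\sigma_*$, and their differentials are independent at every point of $\C^{14}$. Every conjugate of $\sigma_*$ fixes seven polynomials with the same property. The formation of the fixed ring commutes with extension of scalars. So it suffices to show that the linear part of every $F\in B[v]$ fixed by $\sigma_m$ lies in the six-dimensional span of $p,q,x_1,x_2,s_1,s_2$.

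Since $D(h_m)=0$, we have $\sigma_m=\exp(D_m)$ for $D_m:=D+h_m\,\partial/\partial v$, and so $D_m(F)=0$. Give $v$ weight $2n-1$. Then $D_m$ is homogeneous, and we may assume that $F$ is homogeneous. Its linear part vanishes unless its weight is one of the four distinct numbers $0$, $1$, $n$, $2n-1$.

In weight $0$ we have $F\in A$. The coefficients of the monomials $s_j$, $t_j$, $x_j^2$ in $\delta_j(F)=0$ are the coefficients of $t_j$, $u_j$, $w_j$ in $F$, which therefore vanish.

In weight $1$ the linear part involves only $p$ and $q$.

In weight $n$ we have $F=gy+F_0$ with $g\in S$ and $F_0\in S[p,q]$. Then $g\Gamma=-D(F_0)\in(p^L,q^L)$. But $\Gamma$ is non-zero and has degree less than $L$ in each of $p$ and $q$. So $g=0$, and $F$ has no linear part.

In weight $2n-1$ we have $F=gv+F_0$ with $g\in S$ and $F_0\in B$, and the linear part of $F$ is $v$ times the constant term of $g$. The equation $D_m(F)=0$ says that $D(g)=0$ and $gh_m=-D(F_0)$. Thus $g\in A$ and $H(gb_m)\in D(B)$. Proposition~\ref{prop:sum} gives $gb_m\in\fa$, and so the constant term of $g$ vanishes by Theorem~\ref{thm:ideal}(2).
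\end{proof}

\end{document}
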